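\documentclass[notitlepage]{amsart}
\usepackage{amssymb,amsfonts,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Exact multiplicity for singular equations with supercritical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

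\begin{abstract}
We consider positive solutions of
\[
-\De u-\frac{\mu u}{|x|^2}=u^p-\eps u^q\quad\text{in }\Om,\qquad u\in H^1_0(\Om)\cap L^{q+1}(\Om),
\]
for arbitrary $q>p>\frac{N+2}{N-2}$ and small $\eps>0$. We prove that there are exactly two solutions if $\mu=0$, $N\ge3$ and $\Om$ is convex, and also if $0<\mu<(\frac{N-2}{2})^2$, $N\ge4$ and $\Om$ is strictly star-shaped. We find their Morse indices and their asymptotic behaviour. No symmetry, energy bound or index bound is assumed. The main step is an a priori estimate: in every strictly star-shaped domain, all solutions but one split into a bounded number of ground states. We also prove that the radial ground state with Hardy potential is unique and nondegenerate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the number and the shape of the solutions of
\begin{equation}\label{eq:eps}
\left\{\begin{aligned}
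-\De u-\frac{\mu u}{|x|^2}&=u^p-\eps u^q&&\text{in }\Om,\\
u&>0&&\text{in }\Om,\\
u&\in H^1_0(\Om)\cap L^{q+1}(\Om),
\end{aligned}\right.
\end{equation}
for small $\eps>0$. We assume throughout that
\[
N\ge3,\qquad q>p>2^*-1=\frac{N+2}{N-2},\qquad 0\le\mu<\bar\mu:=\Big(\frac{N-2}2\Big)^2,
\]
and that $\Om\subset\Rn$ is a smooth bounded domain which is \emph{strictly star-shaped}: $x\cdot n>0$ on $\pa\Om$, where $n$ is the outer normal. Every smooth bounded convex domain containing $0$ has this property. Put
\[
L=-\De-\frac{\mu}{|x|^2},\qquad f(t)=t^p-t^q,\qquad R=\eps^{-\frac{p-1}{2(q-p)}},\qquad \Om_R=R\Om .
\]
Replacing $u$ by $\eps^{1/(q-p)}u(\cdot/R)$ turns \eqref{eq:eps} into
\begin{equation}\label{eq:R}
Lu=f(u),\quad u>0\quad\text{in }\Om_R,\qquad u\in H^1_0(\Om_R)\cap L^{q+1}(\Om_R).
\end{equation}
A \emph{ground state} is a positive solution of $LW=f(W)$ in $D^{1,2}(\Rn)\cap L^{q+1}(\Rn)$.

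For $\mu=0$ the problem goes back to Merle and Peletier \cite{MP1,MP2}, who described the blow-up of radial solutions in a ball and of variational solutions in general domains. The profile is the radial ground state $U_0$, which is unique by Kwong, McLeod, Peletier and Troy \cite{KMPT}; for its nondegeneracy see \cite{LR}. Spikes of variational solutions of zero mass problems were studied further in \cite{DS,DSW}. For related counting results in symmetric domains, where moving planes fix the position of the peak, see Dancer \cite{D}.

The Hardy potential was introduced into \eqref{eq:eps} by Bhakta and Santra \cite{BS}; a fractional analogue of the entire problem is treated in \cite{BGM}. For $p>2^*-1$, the paper \cite{BS} studies the singularity at $0$, constructs a radial ground state, and finds variational solutions along a sequence $\eps_n\to0$. Its blow-up analysis is confined to $p=2^*-1$.

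As far as we know, even for $\mu=0$ there was no description of all solutions in domains without symmetry. The obstacle is the absence of an energy bound. Pohozaev's identity only gives $\int u^{p+1}\le C\int u^{q+1}$ for \eqref{eq:R}, which does not limit the size of the set where $u$ is of order one. Moreover, the limit equation has cylindrical and slowly decaying solutions, and its positive solutions have not been classified.

To state our results, let $\nu=\sqrt{\bar\mu}-\sqrt{\bar\mu-\mu}$ and $\nu'=\sqrt{\bar\mu}+\sqrt{\bar\mu-\mu}$. Let $G(x,y)=\Gamma(x-y)-H(x,y)$ be the Green function of $-\De$ in $\Om$, where $\Gamma$ is the fundamental solution, and let $\cR(y)=H(y,y)$ be the Robin function. For $\mu>0$, let $G_0$ solve $LG_0=0$ in $\Om\setminus\{0\}$, with $G_0=0$ on $\pa\Om$ and $G_0=|x|^{-\nu'}+O(|x|^{-\nu})$ near $0$. We write $U_\mu$ for the radial ground state (see Theorem \ref{t:ground}), $A_\mu=\lim_{|x|\to\infty}|x|^{\nu'}U_\mu(x)$ and $M=\int_{\Rn}f(U_0)$.

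\begin{theorem}\label{t:two}
Assume one of the following:
\begin{itemize}
\item[(i)] $\mu=0$, $N\ge3$ and $\Om$ is convex;
\item[(ii)] $0<\mu<\bar\mu$ and $N\ge4$.
\end{itemize}
Then for all small $\eps>0$, problem \eqref{eq:eps} has exactly two solutions $\bar u_\eps$ and $u_\eps$. Both are nondegenerate, and their Morse indices are $0$ and $1$. As $\eps\to0$, $\eps^{1/(q-p)}\bar u_\eps\to1$ locally uniformly in $\Om\setminus\{0\}$. There are points $x_\eps\to\xi$ such that
\[
\eps^{\frac1{q-p}}u_\eps(x_\eps+\cdot/R)\to U_\mu\ \text{ in }D^{1,2}(\Rn),\qquad
\eps^{-\frac{(p-1)\nu'-2}{2(q-p)}}u_\eps\to\mathcal G\ \text{ in }C^1_{loc}(\overline\Om\setminus\{\xi\}).
\]
In case {\rm(i)}, $\xi$ is the minimum point of $\cR$ and $\mathcal G=MG(\cdot,\xi)$. In case {\rm(ii)}, $x_\eps=\xi=0$ and $\mathcal G=A_\mu G_0$.
\end{theorem}

The count rests on the following classification, which holds for all admissible $N$, $\mu$ and $\Om$.

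\begin{theorem}\label{t:class}
For large $R$, problem \eqref{eq:R} has a strictly stable solution $\bar u_R$ with $\bar u_R(R\,\cdot)\to1$ locally uniformly in $\Om\setminus\{0\}$. All other solutions satisfy
\[
\int_{\Om_R}\big(|\na u|^2+u^{q+1}\big)\le C
\]
with $C$ independent of $u$ and $R$. Every sequence of them with $R\to\infty$ has a subsequence of one of two types.
\begin{itemize}
\item[(a)] $\mu>0$, $u\to U_\mu$ in $D^{1,2}(\Rn)$, and $R^{\nu'}u(R\,\cdot)\to A_\mu G_0$ in $C^1_{loc}(\overline\Om\setminus\{0\})$.
\item[(b)] $\mu=0$ or $N=3$, and $u-\sum_{i=1}^kU_0(\cdot-y_i)\to0$ in $D^{1,2}(\Rn)$, where $1\le k\le C$. The points $\xi_i=\lim y_i/R$ are distinct, lie in $\Om$, and are nonzero if $\mu>0$.
\end{itemize}
If $\mu=0$, then $R^{N-2}u(R\,\cdot)\to M\sum_iG(\cdot,\xi_i)$ in $C^2_{loc}(\overline\Om\setminus\{\xi_1,\dots,\xi_k\})$ and
\begin{equation}\label{eq:balance}
\tfrac12\na\cR(\xi_i)=\sum_{j\ne i}\na_xG(\xi_i,\xi_j),\qquad i=1,\dots,k.
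\end{equation}
\end{theorem}

\begin{theorem}\label{t:ground}
Let $N\ge3$ and $0<\mu<\bar\mu$. There is exactly one radial ground state. It is nondegenerate in $D^{1,2}(\Rn)$ and has Morse index one.
\end{theorem}

\begin{remark}
We do not determine the number of solutions for $N=3$, $\mu>0$, or for $\mu=0$ in nonconvex domains. In these cases we expect it to depend on the domain, through alternative (b).
\end{remark}

The energy bound comes from two inequalities for the intervals in which lines meet the superlevel sets of a function. The first bounds the local asymmetry of a solution by the boundary term of Pohozaev's identity. It shows that, outside a set of measure comparable to this term, the solution is of order one only in isolated radial spikes. The second shows that the exceptional set cannot supply the positive contribution that Pohozaev's identity requires. We apply it to a truncation of the solution defined by an obstacle problem.

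Both inequalities are infinitesimal forms of Brock's continuous Steiner symmetrization \cite{Br}. Comparisons between pairs of intervals appear in \cite{CHVY} and in the recent proofs of the Lane--Emden conjecture \cite{O,Mi}. The truncation is a partial balayage \cite{GS}. Our treatment of a single spike follows the analysis of isolated simple blow-up points of Schoen and Li \cite{Li}.

\medskip
\noindent{\bf Notation.} Unless indicated otherwise, $c,C>0$ depend only on $N,p,q,\mu,\Om$. We pass to subsequences without comment and extend solutions by zero.
\begin{itemize}
\item $\|w\|^2=\int(|\na w|^2-\mu|x|^{-2}w^2)$, an equivalent norm on $D^{1,2}(\Rn)$.
\item $F(t)=\int_0^tf$ and $g(t)=NF(t)-\frac{N-2}2tf(t)$. Thus $g(t)=-c_1t^{p+1}+c_2t^{q+1}$ with $c_1,c_2>0$.
\item $\de\in(0,\frac12)$ is fixed so that on $[0,\de]$ the function $f$ is increasing and convex, $g$ is concave, and $g(t)\le-ct^{p+1}$.
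\item $d(x)=\operatorname{dist}(x,\pa\Om_R)$. We put $\varrho=d$ if $\mu=0$, and $\varrho(x)=\min\{d(x),|x|\}$ if $\mu>0$.
\end{itemize}

\section{Preliminary estimates and entire solutions}

\subsection{Local estimates and Pohozaev identities}

\begin{lemma}\label{l:local}
Let $u$ be a ground state or a solution of \eqref{eq:R} with $R$ large. If $\mu=0$, then $u<1$ and $|\na u|\le C$. If $\mu>0$, then
\begin{equation}\label{eq:KO}
u\le C\big(1+|x|^{-\frac2{q-1}}\big),\qquad |\na u|\le \frac{Cu}{|x|}\ \text{ in }B_1,\qquad |\na u|\le C\ \text{ outside }B_1,
\end{equation}
and for some $\gamma>0$,
\begin{equation}\label{eq:mono}
u(x)\ge c\,(|y|/|x|)^\gamma u(y)\qquad\text{for }0<|x|\le|y|\le1.
\end{equation}
\end{lemma}

\begin{proof}
For $\mu=0$ use the maximum principle and the gradient estimate. Let $\mu>0$. In $B_s(x)$, with $s=\min\{1,|x|/2\}$, we have $\De u\ge\frac12u^q-Cs^{-2}u$. The Keller--Osserman estimate gives the bound for $u$. Hence $|\De u|\le C(1+|x|^{-2})u$, and Harnack's inequality and the gradient estimate give the rest of \eqref{eq:KO}.

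Fix $0<\gamma<\min\{\nu,\frac2{q-1}\}$ and let $w(x)$ be the right side of \eqref{eq:mono}. Then $Lw=-c_\gamma|x|^{-2}w$ with $c_\gamma>0$, and $w^{q-1}\le Cc^{q-1}|x|^{-2}$ in $B_{|y|}$. For small $c$ we get $Lw+w^q\le0\le Lu+u^q$ in $B_{|y|}$, and $w\le u$ on its boundary by Harnack's inequality. Testing with $(w-u)_+$ gives \eqref{eq:mono}.
\end{proof}

Since $2\frac{q+1}{q-1}<N$, the bound \eqref{eq:KO} gives a locally integrable majorant for $u^{q+1}$. Also, translates $u(y+\cdot)$ with $\varrho(y)\to\infty$ converge locally in $C^2$ to a bounded entire solution of $-\De W=f(W)$, and necessarily $0\le W\le1$.

Pohozaev's identity \cite[Proposition 2.1]{BS} for \eqref{eq:R} reads
\begin{equation}\label{eq:Poh}
\Pi:=\frac12\int_{\pa\Om_R}(x\cdot n)|\na u|^2=\int_{\Om_R}g(u),\qquad\text{so that}\qquad \int_{\pa\Om_R}|\na u|^2\le\frac{C\Pi}R .
\end{equation}
Let $B=B_r(y)$ be a ball in the domain of $u$, with $y=0$ or $|y|>r$ if $\mu>0$. The multiplier $(x-y)\cdot\na u+\frac{N-2}2u$ gives the local form
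\begin{equation}\label{eq:locPoh}
\begin{split}
\int_Bg(u)={}&\int_{\pa B}\Big[r(\pa_nu)^2-\frac r2|\na u|^2+\frac{N-2}2u\,\pa_nu+rF(u)+\frac{\mu ru^2}{2|x|^2}\Big]\\
&-\mu\int_B\frac{x\cdot y}{|x|^4}u^2 .
\end{split}
\end{equation}

\subsection{Radial ground states}

\begin{lemma}\label{l:radial}
A radial ground state $W$ satisfies $W'<0$ and $\int_{\Rn}g(W)=0$. As $r\to\infty$, $r^{\nu'}W\to A>0$ and $r^{\nu'+1}W'\to-\nu'A$.
\end{lemma}

\begin{proof}
We have $W\le Cr^{-(N-2)/2}$, so $r^2W^{p-1}$ decays like a negative power of $r$. By asymptotic integration, the radial equation $Lw=(f(W)/W)w$ has a basis of solutions behaving, with their derivatives, like $r^{-\nu}$ and $r^{-\nu'}$. The first behaviour is excluded by $W\in L^{2^*}$. Letting $r\to\infty$ in \eqref{eq:locPoh} gives $\int g(W)=0$.

Write $(r^{N-1}W')'=-r^{N-1}VW$, where $V=\mu r^{-2}+f(W)/W$. We claim that $V>0$ wherever $W'\ge0$. This is clear if $\mu=0$. If $\mu>0$ and $W'\ge0\ge V$ at some radius, then $W>1$ and $V'<0$ there, and both inequalities persist for all larger $r$. This contradicts $W\to0$ and proves the claim. If now $W'(r_1)\ge0$, then $r^{N-1}W'$ is strictly decreasing on $(0,r_1]$. Thus $W'\ge cr^{1-N}$ near $0$, which contradicts $W>0$.
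\end{proof}

Put $\cL=L-f'(W)$ and $\cB_W(\varphi)=\|\varphi\|^2-\int f'(W)\varphi^2$. By Lemmas \ref{l:local} and \ref{l:radial}, this form is bounded on $D^{1,2}(\Rn)$. The next proof uses the comparison functions of Kwong \cite{K}.

\begin{proposition}\label{p:nondeg}
The form $\cB_W$ is negative at some radial function. It is positive on $X\setminus\{0\}$ for a closed subspace $X\subset D^{1,2}(\Rn)$, which has codimension $1$ if $\mu>0$ and $N+1$ if $\mu=0$. In particular, if $\mu>0$, then $W$ is nondegenerate and has Morse index one.
\end{proposition}

\begin{proof}
We have $\cL W=f(W)-Wf'(W)$ and $\cL(rW')=2f(W)$. Hence $\cB_W(rW')=-2N\int F(W)=-(N-2)\|W\|^2<0$.

We use repeatedly that, if $v>0$ and $\cL v\ge0$ in an open set, then $\cB_W(\varphi)\ge\int(\cL v/v)\varphi^2$ for $\varphi$ vanishing outside that set. The origin has zero capacity, so it may be ignored here.

\emph{Radial functions.} Let $\theta=-rW'/W$, and let $t_0\in(0,1)$ solve $tf'(t)=f(t)$. On $(0,t_0)$ we have $tf'>f$, and hence $tf>2F$. The function $g(W(r))$ has integral zero and changes sign once, from positive to negative. So $\int_{B_r}g(W)>0$, which by \eqref{eq:locPoh} means
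\[
\theta^2-(N-2)\theta+\mu+2r^2F(W)/W^2>0 .
\]
Since $r\theta'=\theta^2-(N-2)\theta+\mu+r^2f(W)/W$, we get $\theta'>0$ for $r>r_*:=\inf\{r:W(r)<t_0\}$.

The function $b(t)=2f/(tf'-f)$ increases from $\frac2{p-1}$ to $\infty$ on $(0,t_0)$. Thus $\theta-b(W)$ is increasing on $(r_*,\infty)$, with limit $\nu'-\frac2{p-1}>0$ at infinity. It is negative near $r_*$: either $r_*>0$ and $b(W)\to\infty$, or $W$ is bounded and $\theta(0+)=0$. Let $r_1$ be its zero, and put $\beta=\theta(r_1)$ and $v=rW'+\beta W=(\beta-\theta)W$. Then
\[
\cL v=(2-\beta(p-1))W^p+(\beta(q-1)-2)W^q
\]
is positive for $r<r_1$ and negative for $r>r_1$. The function $v$ has the same signs for $r\ge r_*$, $r\neq r_1$. In $B_{r_*}$ we have $\cL W>0$, so the maximum principle holds there and gives $v>0$. Therefore $\cL v/v>0$ for $r\ne r_1$, and $\cB_W$ is positive on nonzero radial functions vanishing at $r_1$.

\emph{Nonradial modes.} Differentiating the equation shows that $v=-W'>0$ satisfies
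\[
\cL v+(N-1)r^{-2}v=2\mu r^{-3}W\ge0 .
\]
The nonzero eigenvalues of the sphere are at least $N-1$. So $\cB_W$ is positive on every nonradial mode, except on the span of the $\pa_jW$ when $\mu=0$. Take for $X$ the functions whose spherical mean vanishes at $r_1$ and which, if $\mu=0$, are orthogonal to all $\pa_jW$.

For $\mu>0$, a nonzero kernel element and $rW'$ would span a plane on which $\cB_W\le0$. This is impossible since $X$ has codimension one.
\end{proof}

\section{Large and small solutions}

Fix a large $\rho$, and let $\phi$ be a nonnegative minimizer of $\int_{B_\rho}(\frac12|\na\phi|^2-F(\phi))$ with zero boundary values. The minimum is at most $-F(1)|B_\rho|+C\rho^{N-1}$. So we may assume that $\phi$ is a positive, radially decreasing solution of $-\De\phi=f(\phi)$, with $\phi(0)<1$ and $f'<0$ on $[\phi(0),\infty)$. Call a solution of \eqref{eq:R} \emph{large} if $u\ge\phi(\cdot-y)$ in some ball $B_\rho(y)\Subset\Om_R$, and \emph{small} otherwise. The next lemma adapts the argument of Cl\'ement and Sweers \cite{CS}.

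\begin{lemma}\label{l:large}
Let $R$ be large.
\begin{itemize}
\item[(i)] There is at most one large solution. It is strictly stable, and $u(R\,\cdot)\to1$ locally uniformly in $\Om\setminus\{0\}$.
\item[(ii)] There are $\de_0>0$ and $r_0\ge0$, with $r_0=0$ if $\mu=0$, such that every small solution satisfies $u\le1-\de_0$ for $|x|\ge r_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(ii) Otherwise there are small solutions with $R\to\infty$ and points $y$, with $|y|\to\infty$ if $\mu>0$, such that $\liminf u(y)\ge1$. The translates converge to a solution $W\le1$ in $\Rn$, or in a half-space with zero boundary values, and $W(0)=1$. The strong maximum principle excludes the half-space and gives $W\equiv1$. So the solutions are large after all.

(i) A large solution satisfies $-\De u\ge f(u)$, and if $\mu>0$ it tends to $\infty$ at $0$ by \eqref{eq:mono}. The set $\{d>\rho\}$ is connected. Sliding $\phi$ gives $u\ge\phi(0)$ on this set. Limits of translates with $\varrho\to\infty$ lie between $\phi(0)$ and $1$, so they equal $1$.

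Limits of translates at bounded distance from $\pa\Om_R$ are positive solutions in a half-space, vanishing on its boundary, with supremum $1$. By \cite{BCN}, a bounded positive solution of the half-space Dirichlet problem with $f(\sup u)\le0$ is one-dimensional and increasing. So the limit is the solution $\Theta$ of $\Theta''+f(\Theta)=0$, $\Theta(0)=0$, $\Theta(\infty)=1$. Hence $u-\Theta(d)\to0$ uniformly in $\{d\le\sqrt R\}$.

The Dirichlet operator $-\pa_t^2-f'(\Theta)$ on $(0,\infty)$ has essential spectrum $[q-p,\infty)$. It has no eigenvalue $\le0$, because $\Theta'$ is in its formal kernel and is positive on $[0,\infty)$. So its spectrum has a positive lower bound.

Let $u_1,u_2$ be large solutions, possibly equal, and put $V=\int_0^1f'(tu_1+(1-t)u_2)\,dt$. Then $V\le-c$ in $\{d>\rho\}$, while $V+\mu|x|^{-2}=f'(\Theta(d))+o(1)$ in $\{d\le\sqrt R\}$. Take cutoffs $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $d\le\sqrt R/2$, $\chi_1=0$ for $d\ge\sqrt R$ and $|\na\chi_j|\le CR^{-1/2}$. Using normal coordinates for $\chi_1w$ and Hardy's inequality for $\chi_2w$, we obtain
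\[
\|w\|^2-\int Vw^2\ge c\int w^2,\qquad w\in H^1_0(\Om_R).
\]
This proves strict stability, and $w=u_1-u_2$ gives uniqueness.
\end{proof}

From now until Section \ref{s:count}, $u$ is a small solution and $R$ is large. For $|x|\ge r_0$ we have $-\De u\ge f(u)\ge cu^p$. Testing with a high power of a cutoff and using H\"older's inequality gives
\begin{equation}\label{eq:mass}
\int_{B_r(x)}u^p\le Cr^{N-\frac{2p}{p-1}}\qquad\text{if }2r+r_0\le\varrho(x).
\end{equation}

Fix $\theta_0>0$ so small that the collar $\mathcal C=\{d<2\theta_0R\}$ is smooth and $|x|\ge cR$ in $\mathcal C$.

\begin{lemma}\label{l:bdry}
Let $w\in C^1(\overline{\mathcal C})$ be nonnegative and superharmonic, with $w=0$ on $\pa\Om_R$. Suppose that $-\De w\ge t>0$ on disjoint balls $B_t(y_j)$, where $2t\le d(y_j)\le\theta_0R$. Then $\sum_jd(y_j)^{1-N}\le C_t\int_{\pa\Om_R}|\na w|^2$.
\end{lemma}

\begin{proof}
The lower bound for the Poisson kernel of $\mathcal C$, which is invariant under dilations, gives $|\na w(x)|\ge c_t\sum_jd(y_j)|x-y_j|^{-N}$ on $\pa\Om_R$. Square, drop the mixed terms and integrate.
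\end{proof}

By the Lipschitz bound, the lemma applies to $u$ at any separated family of points with $u\ge\tau$ and $d\le\la$. With \eqref{eq:KO} and \eqref{eq:Poh}, we get for fixed $\tau,\la>0$ and large $R$,
\begin{equation}\label{eq:near}
\int_{\{u\ge\tau,\ \varrho\le\la\}}u^{q+1}\le C_{\tau,\la}(1+\Pi/R).
\end{equation}

\section{Chord inequalities and symmetry}

Let $v\ge0$ be a compactly supported $H^1$ function, locally Lipschitz in $\Rn\setminus\{0\}$ and $C^1$ in $\{v>0\}\setminus\{0\}$. Fix a unit vector $e$. For $(x',t)\in e^\perp\times(0,\infty)$, $x'\ne0$, a \emph{chord} is a bounded component $I=(a,b)$ of $\{s:v(x'+se)>t\}$. We identify it with a segment in $\Rn$ and write $m_I=(a+b)/2$. The symbol $\int dI$ means summation over the components followed by integration in $(x',t)$.

A chord is \emph{regular} if $\pa_ev\ne0$ at both ends. By Sard's theorem on lines, almost every chord is regular. A point $x$ with $v(x)>0$ and $\pa_ev(x)\ne0$ is an end of exactly one chord. Let $m_e(x)$ and $\ell_e(x)$ be the midpoint and the length of that chord. The change of variables $t=v$ on each line gives
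\begin{equation}\label{eq:area}
\int\psi(m_e)\,\pa_ev\,\varphi\,dx=\int\psi(m_I)\big(\varphi(x'+ae)-\varphi(x'+be)\big)\,dI
\end{equation}
whenever the left side converges absolutely. In particular, it vanishes if $\varphi$ is a function of $v$.

Near a regular chord, $a,b,m$ are $C^1$ functions of $(x',t)$. Denote their gradients by $\dot a,\dot b,\dot m\in\Rn$. Let $\gamma^k_s$ be the heat kernel of $\R^k$, and put $P_sv=\gamma^N_s*v$ and $E(t)=\int_0^t\gamma^1_1$. Writing $z=(z',z_N)\in e^\perp\times\R$, define
\[
\cQ(I)=\frac12\int_{|z|<1}\gamma_1^{N-1}(z')\,(\dot m\cdot z)\big(E(\dot a\cdot z)+E(\dot b\cdot z)\big)\,dz .
\]
Since $E$ is odd and increasing, $\cQ(I)\ge0$, with equality only if $\dot m=0$. Also $\cQ$ is continuous in $(\dot a,\dot b)$.

\begin{lemma}\label{l:chord}
For nondecreasing $\psi\in C^1(\R)$,
\[
\liminf_{s\to0}\int\psi(m_e)\,\pa_ev\,\frac{P_sv-v}s\,dx\ge\int\psi'(m_I)\cQ(I)\,dI .
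\]
\end{lemma}

\begin{proof}
For two chords put $\Phi_s(I,J)=\int_I\int_J\pa_e\gamma^N_s(x-y)$. This is antisymmetric in $(I,J)$. It has the sign of $m_J-m_I$, because $\int_I\int_J\gamma^N_s(x-y)$ is an even function of $m_I-m_J$, nonincreasing in $|m_I-m_J|$, when the lines and lengths are fixed. By \eqref{eq:area} and the layer cake formula, the integral on the left equals
\[
-\frac1s\iint\psi(m_I)\Phi_s(I,J)\,dI\,dJ=\frac1{2s}\iint\big(\psi(m_J)-\psi(m_I)\big)\Phi_s(I,J)\,dI\,dJ .
\]
These integrals converge absolutely, since $\int dI=\frac12\int|\pa_ev|<\infty$. The last integrand is nonnegative. For regular $I$, keep only its continuations $J$ with parameters $(x',t)+\sqrt s\,z$, $|z|<1$. For these, $dJ=s^{N/2}dz$ and
\begin{gather*}
\psi(m_J)-\psi(m_I)=\sqrt s\,\big(\psi'(m_I)\,\dot m\cdot z+o(1)\big),\\
\Phi_s(I,J)=s^{-\frac{N-1}2}\gamma_1^{N-1}(z')\big(E(\dot a\cdot z)+E(\dot b\cdot z)+o(1)\big).
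\end{gather*}
Fatou's lemma finishes the proof.
\end{proof}

We measure the asymmetry of $u$ in a set $B$ by
\[
\cN(u;B)=\int_{\mathbb S^{N-1}}\int_{\overline I\subset B}\cQ(I)\,dI\,de .
\]

\begin{lemma}\label{l:defect}
We have $\cN(u;\Rn)\le C\Pi$, and $\cN(u;B_r(y))\le C(1+r^2)\Pi/R$ for all $y$ and $r$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:chord} to $u$, with $\psi(0)=0$. We have $(P_su-u)/s=\fint_0^sP_t\De u\,dt$ and, in $\Rn$,
\[
\De u=-f(u)-\mu|x|^{-2}u+|\na u|\,dS|_{\pa\Om_R}.
\]
Suppose $\mu>0$. By \eqref{eq:mono}, chords ending at a point $x$ near $0$ lie in $B_{C|x|}$. Hence $|\psi(m_e)\pa_eu|\le Cu\le C|x|^{-2/(q-1)}$ near $0$, with $C$ depending on $\psi$. Near $0$ the heat averages of $f(u)+\mu|x|^{-2}u$ are $O(|x|^{-2q/(q-1)})$ uniformly in $t$. The product is integrable, so dominated convergence applies to the interior terms. It obviously applies if $\mu=0$.

By \eqref{eq:area}, the term $f(u)$ contributes zero. The Hardy term contributes
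\[
-\mu\int t\,\psi(m_I)\big(|x'+ae|^{-2}-|x'+be|^{-2}\big)\,dI\le0,
\]
because the bracket and $\psi(m_I)$ both have the sign of $m_I$. Estimating the surface term directly, we find
\[
\int\psi'(m_I)\cQ(I)\,dI\le\sup_{|t|\le CR}|\psi(t)|\int_{\pa\Om_R}|\na u|^2 .
\]
Take $\psi(t)=t$ and $\psi(t)=\arctan(t-y\cdot e)+\arctan(y\cdot e)$, and use \eqref{eq:Poh}.
\end{proof}

\begin{lemma}\label{l:rigid}
Consider small solutions with $R\to\infty$, and points $y$ such that either $\varrho(y)\to\infty$, or $y=0$ and $\mu>0$. Suppose that $u(y+\cdot)\to W>0$ in $C^1_{loc}$, away from $0$ in the second case, and that $\cN(u;B_r(y))\to0$ for every $r$. Then $W$ is radial about some point, which is $0$ in the second case, and $W\to0$ at infinity.
\end{lemma}

\begin{proof}
Every regular chord of $W$ has $\dot m=0$. Otherwise the implicit function theorem would give regular chords of $u(y+\cdot)$ with $\cQ\ge c$ for a fixed open set of parameters $(e,x',t)$. So a regular chord in direction $e$ yields a reflection $\sigma_e$ with $W\circ\sigma_e=W$ near its ends. By analyticity this identity holds everywhere.

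By \eqref{eq:mass}, applied to balls covering dyadic annuli in the second case,
\begin{equation}\label{eq:Wmass}
\int_{B_r}W^p\le Cr^{N-\frac{2p}{p-1}}\qquad\text{for large }r.
\end{equation}
Thus $\{W>t\}$ has density zero, and almost no half-line from a given point stays in it. By Fubini's and Sard's theorems, regular chords exist for almost every $e$. So $\sigma_e$ exists for almost every $e$.

In the second case the equation gives $|\sigma_ex|=|x|$, and $W$ is radial. In the first case, for almost every orthonormal frame, the product of the $N$ reflections is the symmetry about the common point of their hyperplanes. If two such points differed, $W$ would have a period $h\ne0$. The periods $\sigma_eh-\sigma_e0$ would be dense in a sphere. The group of periods is closed, so $W$ would be constant, contrary to \eqref{eq:Wmass}. Hence almost all the hyperplanes pass through one point, and $W$ is radial about it. Finally $W\to0$ by \eqref{eq:Wmass} and the Lipschitz bound.
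\end{proof}

The second inequality applies to functions which need not solve the equation.

\begin{lemma}\label{l:virial}
Let $0\le v\in C^1_c(\Rn)$ with $\De v\in L^\infty$, and put $\bar\ell(x)=\fint_{\mathbb S^{N-1}}\ell_e(x)\,de$. Then
\[
\int\Big(NF(v)-\frac{N-2}2|\na v|^2\Big)\le\frac N2\int\bar\ell\,|\na v|\,|\De v+f(v)| .
\]
\end{lemma}

\begin{proof}
Let $h=\De v+f(v)$. The left side equals $-\int(x\cdot\na v)h=-N\fint\int(x\cdot e)\,\pa_ev\,h\,dx\,de$. By Lemma \ref{l:chord} and \eqref{eq:area}, $\int m_e\,\pa_ev\,h\ge0$ for every $e$. Add $N$ times the average of these inequalities and use $|m_e-x\cdot e|=\ell_e/2$.
\end{proof}

\section{The a priori estimate}

\subsection{Isolated spikes}

Call $y$ a \emph{core point} if $u(y)\ge\de$. We shall use the following form of the Brezis--Kato estimate \cite{BK}. Let $w_j\ge0$ be bounded in $L^1$ and satisfy $-\De w_j\le(C+V_j)w_j$, with $V_j\to0$ in $L^{N/2}$. Then the $w_j$ are locally bounded in every $L^t$, $t<\infty$. This holds up to a smooth part of the boundary on which they vanish.

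\begin{lemma}\label{l:good}
There is $\kappa\ge1+2r_0$ with the following property for $R\ge\kappa$. If $y$ is a core point with $\varrho(y)\ge\kappa$ and $\cN(u;B_\kappa(y))\le1/\kappa$, then for some $r\in[1,\varrho(y)/16]$,
\begin{gather}
u\le\kappa(1+|x-y|)^{2-N}\ \text{ in }B_{4r}(y),\qquad u<\de\ \text{ in }B_{4r}(y)\setminus B_{r/2}(y),\label{eq:good1}\\
\int_{B_r(y)}g(u)\le-\kappa^{-1}r^{2-N}+\kappa\,d(y)^{2-N}.\label{eq:good2}
\end{gather}
\end{lemma}

\begin{proof}
Suppose there are counterexamples $(u,y)$ with $\kappa\to\infty$. By Lemma \ref{l:rigid}, $u(y+\cdot)\to W$, where $W$ is radial about some point and tends to $0$. If $W\notin L^{p+1}$, then $\int_{B_r}g(W)\to-\infty$, and a fixed large $r$ satisfies \eqref{eq:good1}--\eqref{eq:good2} for large $\kappa$. So $W\in L^{p+1}$. Testing with $(W-t)_+$ shows that $W\in D^{1,2}$. Thus $W$ is a translate of $U_0$, and $W\sim M\Gamma$ at infinity.

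Let $s\le\varrho(y)/16$ be maximal such that $u(y+\cdot)\le2W$ in $B_s$. Then $s\to\infty$. For fixed $\vartheta\in(0,\frac14]$, the radius $r=\vartheta s$ satisfies \eqref{eq:good1} for large $\kappa$. On $B_r(y)$, the boundary integral in \eqref{eq:locPoh} is $O(r^{2-N})$ and the last term is nonpositive. It remains to obtain \eqref{eq:good2}.

\emph{Case 1: $s/d(y)\not\to0$.} Then \eqref{eq:good2} holds for large $\kappa$ because of its last term.

\emph{Case 2: $\mu>0$, $N\ge4$ and $s/|y|\not\to0$.} The last term of \eqref{eq:locPoh} is at most $-cr^{-2}\int_{B_r(y)}u^2$. Also $r^{N-4}\int_{B_r(y)}u^2\to\infty$; for $N=4$ this follows from $U_0\notin L^2$. So \eqref{eq:good2} holds.

\emph{Case 3: $s/d(y)\to0$, and either $N=3$ or $\mu s^2/|y|^2\to0$.} Put $\hat u(x)=s^{N-2}u(y+sx)$, so that
\[
-\De\hat u=s^Nf(u(y+sx))+\hat V\hat u,\qquad\hat V=\mu|x+y/s|^{-2}.
\]
These functions are superharmonic in domains exhausting $\Rn$ minus at most one point, which lies outside $B_{16}$. They converge in $L^1_{loc}$ there, and in $C^1_{loc}(B_1\setminus\{0\})$. The limit $w$ is nonnegative, so it extends to a superharmonic function in $\Rn$. By dominated convergence, the first term on the right tends to $M$ times the Dirac mass in $B_1$. Hence $w=M\Gamma+b$, with $b\ge0$ superharmonic in $\Rn$.

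In $B_1$, either $b$ is harmonic, or $N=3$ and $|\De b|\le C/|x|$. In both cases $b$ is continuous at $0$ and $|\na b|=O(|x|^{-1/2})$. So the boundary integral in \eqref{eq:locPoh} equals
\[
s^{2-N}\Big(-\frac{N-2}2Mb(0)+o(1)\Big)
\]
when first $\kappa\to\infty$ and then $\vartheta\to0$. If $b(0)>0$, this proves \eqref{eq:good2}.

If $b(0)=0$, then $b\equiv0$. It follows that $\hat V\to0$, so $s=o(\varrho(y))$, and that $\int u^p\to0$ on $B_{3s}(y)\setminus B_{s/3}(y)$. Since $u\le1$ there and $(p-1)N/2\ge p$, the potential $s^2u(y+sx)^{p-1}$ tends to $0$ in $L^{N/2}(B_3\setminus B_{1/3})$. By the Brezis--Kato estimate, $\hat u$ is bounded in every $L^t$ near $\pa B_1$. So is $\De\hat u$, because
\[
0\le-\De\hat u\le s^{N-p(N-2)}\hat u^p+C\hat u .
\]
Hence $\hat u\to M\Gamma$ uniformly on $\pa B_1$, which contradicts the maximality of $s$.
\end{proof}

Fix this $\kappa$, and call the points in Lemma \ref{l:good} \emph{good}. Given a set $Y$ of good points, choose successively $y_i\in Y$ outside the balls already chosen, with radius $r_i$ at least half the supremum of the remaining radii. By \eqref{eq:good1}, $|y_j-y_i|\ge4r_i$ for $j>i$, while $r_j\le2r_i$. So the balls $B^i=B_{r_i}(y_i)$, $1\le i\le k$, have disjoint closures and cover $Y$. Put
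\[
S=\sum_ir_i^{2-N},\qquad\Om'=\Om_R\setminus\bigcup_iB^i,\qquad\Om''=\Om_R\setminus\bigcup_iB_{r_i/2}(y_i).
\]

Let $w$ be as in Lemma \ref{l:bdry}, with $-\De w\ge c$ on the balls $B_c(y_i)$; for instance $w=u$. We claim that
\begin{equation}\label{eq:sum}
\sum_i\int_{B^i}g(u)\le-cS+\frac14\int_{\pa\Om_R}(x\cdot n)|\na w|^2+CR^{2-N},
\end{equation}
and likewise for any subfamily. Indeed, the last term of \eqref{eq:good2} is absorbed by half of the first unless $r_i\ge c\,d(y_i)$. Among such indices, those with $d(y_i)\le\theta R$ contribute at most $C\theta R\int_{\pa\Om_R}|\na w|^2$ by Lemma \ref{l:bdry}; we fix $\theta$ small. The others correspond to disjoint balls of radius at least $cR$, so their number is bounded. This proves \eqref{eq:sum}.

By \eqref{eq:good1}, $\int_{\Om''\setminus\Om'}u^{p+1}\le CS$. Combining this with \eqref{eq:Poh} and \eqref{eq:sum}, we get
\begin{equation}\label{eq:basic}
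\Pi+S+\int_{\Om''}u^{p+1}\le C\int_{\Om'\cap\{u\ge\de\}}u^{q+1}+CR^{2-N}.
\end{equation}

\subsection{The bound for the boundary term}

\begin{proposition}\label{p:Pi}
For large $R$, every small solution satisfies $\Pi\le C$.
\end{proposition}

\begin{proof}
Let $Y$ be the set of all good points and put $\Xi=1+\Pi$. By Lemma \ref{l:defect} and Fubini's theorem, the set where $\cN(u;B_\kappa(y))>1/\kappa$ has measure at most $C\Pi$. So \eqref{eq:near} and \eqref{eq:basic} give
\begin{equation}\label{eq:Xi}
S+\int_{\Om''}u^{p+1}\le C\Xi .
\end{equation}

\emph{Step 1: choice of a level.} For $\tau\in(0,\de)$, let $D=D_\tau$ be obtained from $\{u>\tau\}$ by removing the balls $B^i$ with $\kappa r_i^{2-N}<\tau$. On the boundaries of these balls $u<\tau$, so $D$ is a union of components of $\{u>\tau\}$. Outside $D$ and the removed balls, $g(u)\le0$. Hence \eqref{eq:Poh} and \eqref{eq:sum} give
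\begin{equation}\label{eq:PiD}
\tfrac12\Pi\le\int_Dg(u)+C .
\end{equation}
Furthermore,
\[
\int_0^\de\Big(\int_{D_\tau}u^p\Big)d\tau\le\int_{\Om'}u^{p+1}+\sum_i\kappa r_i^{2-N}\int_{B^i}u^p\le C\Xi .
\]
The function $\tau^{-1}|\log\tau|^{-1/2}$ is not integrable at $0$. So for each $\eta>0$ there is $\tau_\eta>0$, independent of $u$, and a level $\tau\in[\tau_\eta,\de)$ with
\begin{equation}\label{eq:level}
\tau|\log\tau|^{1/2}\int_Du^p\le\eta\,\Xi .
\end{equation}

\emph{Step 2: choice of a grid.} Put $\la=N\tau^{-p/2}$, and let $D^+$ be the $\la$-neighbourhood of $D$. Every point of $D\cap\Om'$ outside $B_1$ is the centre of a ball of radius $c\tau$ in $\Om''$ on which $u\ge\tau/2$. The balls $B^i$ that were not removed have radius at most $C_\eta$, and there are at most $C_\eta S$ of them. So $|D^+|\le C_\eta\Xi$ by \eqref{eq:Xi}.

Divide $\Rn$ into cubes $Q$ of side $\Lambda\gg\la+r_0$, and let $Q_j=\{x\in Q:\operatorname{dist}(x,\pa Q)>j\la\}$. Averaging over translations of the grid, we may assume that
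\begin{equation}\label{eq:frames}
\sum_Q|D^+\cap(Q\setminus Q_3)|\le C_\eta\Xi/\Lambda .
\end{equation}
Call $Q$ \emph{interior} if $Q\subset\Om_R$ and $\varrho\ge8\sqrt N\Lambda$ on $Q$. By \eqref{eq:near}, the other cubes contribute at most $C_{\eta,\Lambda}(1+\Pi/R)$ to $\int_Dg(u)$.

\emph{Step 3: truncation.} Fix an interior cube, and put $M_Q=\int_{D\cap Q}u^p$ and $\sigma=f(u)\one_{D\cap Q_2}$. Let $v$ minimize
\[
\int_Q\Big(\frac12|\na v|^2-(\sigma-\tau^p)v\Big)
\]
among nonnegative functions in $H^1_0(Q)$. By the standard theory of the obstacle problem, $v\in C^1(Q)$ and
\[
-\De v=\sigma-\bar\sigma,\qquad0\le\bar\sigma\le\tau^p,\qquad\bar\sigma=\tau^p\ \text{ in }\{v>0\}.
\]
Since $-\De v\le-\De u$, we have $v\le u<1$. If $\sigma=0$ in $B_\la(x_0)$, comparison with $\frac{\tau^p}{2N}|x-x_0|^2$ gives $v(x_0)=0$. So $\{v>0\}\subset D^+\cap Q_1$. It follows that $|\na v|\le C$ and
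\begin{equation}\label{eq:supp}
\tau^p|\{v>0\}|\le\int\bar\sigma=\int\sigma\le M_Q .
\end{equation}
We claim that
\begin{equation}\label{eq:close}
v\le\tau\ \text{ in }Q\setminus D,\qquad u-C\tau\le v\le u\ \text{ in }D\cap Q_3 .
\end{equation}
The first bound holds because $v$ is subharmonic outside $\overline D$ and $v\le u=\tau$ on $\pa D$. For the second, let $w=(u-\tau)\one_D$. Kato's inequality gives $-\De(w-v)\le\bar\sigma+\mu|x|^{-2}\le2\tau^p$ in $Q_2$. For $x\in Q_3$ and $r=\tau^{-(p-1)/2}\le\la$, the mean value inequality and \eqref{eq:mass} give
\[
(w-v)(x)\le\fint_{B_r(x)}u+C\tau^pr^2\le C\tau .
\]

Next we bound the chords of $v$. Let $x\in Q$ and $r\le\sqrt N\Lambda$. Testing the equation for $v$ with a cutoff and using \eqref{eq:mass}, we find
\[
\tau^p|\{v>0\}\cap B_r(x)|\le\int_{B_{2r}(x)}\big(u^p+Cr^{-2}u\big)\le Cr^{N-\frac{2p}{p-1}}.
\]
Together with $v\le u$ and \eqref{eq:mass}, this gives
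\[
|\{v>t\}\cap B_r(x)|\le C(t+\tau)^{-p}r^{N-\frac{2p}{p-1}}\qquad(t\ge0).
\]
The chords ending at $x$ and longer than $r$ cover a cone in $\{v>v(x)\}\cap B_r(x)$. So their directions have measure at most $C(v(x)+\tau)^{-p}r^{-2p/(p-1)}$. No chord is longer than $\sqrt N\Lambda$. Integrating the minimum of this bound and $|\mathbb S^{N-1}|$ over $r$ yields
\begin{equation}\label{eq:length}
\bar\ell\le C(v+\tau)^{-\frac{p-1}2}.
\end{equation}

\emph{Step 4: the estimate in a cube.} By \eqref{eq:close}, $|\De v+f(v)|\le C\tau(v+\tau)^{p-1}$ in $Q_3\cap\{v>0\}$. By \eqref{eq:supp} and \eqref{eq:close}, $\int_{\{v>0\}}(v+\tau)^p\le CM_Q$. Also
\[
\int\frac{|\na v|^2}{v+\tau}=\int(\sigma-\bar\sigma)\log\Big(1+\frac v\tau\Big)\le C|\log\tau|\,M_Q .
\]
Using \eqref{eq:length} and the Cauchy--Schwarz inequality, we obtain
\[
\int_{Q_3}\bar\ell\,|\na v|\,|\De v+f(v)|\le C\tau\int(v+\tau)^{\frac{p-1}2}|\na v|\le C\tau|\log\tau|^{1/2}M_Q .
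\]
In $Q\setminus Q_3$ the same integrand is at most $C_\eta\one_{D^+}$. On the other hand,
\[
\int|\na v|^2\le\int\sigma v\le\int_{D\cap Q}uf(u),\qquad\int F(v)\ge\int_{D\cap Q_3}F(u)-C\tau M_Q .
\]
Lemma \ref{l:virial} now gives
\[
\int_{D\cap Q}g(u)\le C\tau|\log\tau|^{1/2}M_Q+C_\eta|D^+\cap(Q\setminus Q_3)| .
\]
Sum over the interior cubes and use \eqref{eq:PiD}, \eqref{eq:level} and \eqref{eq:frames}. The result is
\[
\tfrac12\Pi\le(C\eta+C_\eta/\Lambda)(1+\Pi)+C_{\eta,\Lambda}(1+\Pi/R).
\]
Choose first $\eta$ small, then $\Lambda$ large, and then $R$ large.
\end{proof}

\section{Asymptotic behaviour and proof of Theorem \ref{t:class}}

In this section we prove Theorem \ref{t:class} with $U_\mu$ in (a) replaced by some radial ground state. Its uniqueness is proved in Section \ref{s:count}. Take a sequence of small solutions with $R\to\infty$.

\subsection{The limit at the origin}

By Proposition \ref{p:Pi} and Lemma \ref{l:defect}, $\sup_y\cN(u;B_r(y))\to0$ for every $r$. By \eqref{eq:Poh} and Lemma \ref{l:bdry}, $d\to\infty$ uniformly on the core points.

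If $\mu=0$, all core points are therefore good. We let $Y$ be the set of core points and put $W=0$. If $\mu>0$, let $W$ be the limit of $u$ in $C^2_{loc}(\Rn\setminus\{0\})$. By Harnack's inequality and Lemma \ref{l:rigid}, either $W=0$, or $W$ is positive, radial and tends to $0$. So for a fixed $\rho_1$, the core points outside $B_{\rho_1}$ tend uniformly to infinity and are good. We let $Y$ be the set of these points.

Define $B^i,S,\Om',\Om''$ from $Y$. By \eqref{eq:basic}, $S+\int_{\Om''}u^{p+1}$ is bounded. Let $\zeta$ be a cutoff vanishing in each $B_{r_i/2}(y_i)$ and equal to $1$ in $\Om'$, with $|\na\zeta|\le C/r_i$ in $B^i$. If $0\le w\le u$ solves $Lw=Vw$ in a subdomain and vanishes on its boundary, then by \eqref{eq:good1},
\begin{equation}\label{eq:cut}
\|\zeta w\|^2=\int V\zeta^2w^2+\int|\na\zeta|^2w^2\le\int V\zeta^2w^2+CS .
\end{equation}
Taking $w=u$ shows that $\|\zeta u\|$ is bounded. So $W$ is zero or a radial ground state, and $\int g(W)=0$. For large fixed $\la$, \eqref{eq:Poh} and \eqref{eq:sum} give
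\[
cS+c\int_{\Om''\setminus B_\la}u^{p+1}\le\int_{B_\la}g(W)+o(1)
\]
when $\mu>0$. For $\mu=0$ we use \eqref{eq:basic} instead. Letting $\la\to\infty$, we conclude that
\begin{equation}\label{eq:conv}
S\to0,\qquad u\one_{\Om''}\to W\ \text{ in }L^{p+1}(\Rn).
\end{equation}
Since $p-1\ge2(p+1)/N$, we also have
\begin{equation}\label{eq:slope}
f'(s)\le C\min\{1,t\}^{p-1}\le Ct^{\frac{2(p+1)}N}\qquad\text{for }0\le s\le t.
\end{equation}

\subsection{The case $W=0$}

By \eqref{eq:conv} and \eqref{eq:slope}, $(f(u)/u)_+\to0$ in $L^{N/2}(\Om'')$. Hence \eqref{eq:cut} and Sobolev's inequality give $\|\zeta u\|^2\le CS$. In particular $k\ge1$.

If $\mu>0$, the weak limit $w\ge0$ of $\zeta u/\sqrt S$ in $D^{1,2}$ satisfies $Lw\le0$, so $w=0$. Thus $\int_{B_2}u^2=o(S)$. Test the equation with $\chi^2u$, where $\chi$ is a cutoff equal to $1$ on $B_1$, and use $u^{p+1}\le\frac12u^{q+1}+Cu^2$. This gives $\int_{B_1}u^{q+1}=o(S)$. All core points in $\Om'$ lie in $B_1$. So for every $\mu\ge0$,
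\begin{equation}\label{eq:oS}
\int_{\Om'\cap\{u\ge\de\}}u^{q+1}=o(S).
\end{equation}
Now \eqref{eq:basic} gives $S\le CR^{2-N}$. Hence $k\le C$ and $r_i\ge cR$. The limits $\xi_i$ of $y_i/R$ are distinct points of $\Om$, and are nonzero if $\mu>0$.

By Lemma \ref{l:rigid} and \eqref{eq:good1}, $u(y_i+\cdot)$ converges locally to a translate of $U_0$. Move $y_i$ by a bounded amount to its centre. The bound \eqref{eq:good1}, the corresponding gradient bound and $\|\zeta u\|\to0$ show that $u-\sum_iU_0(\cdot-y_i)\to0$ in $D^{1,2}$.

If $\mu>0$ and $N\ge4$, Case 2 in the proof of Lemma \ref{l:good} gives $R^{N-2}\int_{B^i}g(u)\to-\infty$. With \eqref{eq:oS} this contradicts $\Pi>0$. So we are in alternative (b).

Let $\mu=0$ and $\hat u=R^{N-2}u(R\,\cdot)$. Since $\|\zeta u\|^2\le CR^{2-N}$, the functions $\zeta(R\,\cdot)\hat u$ are bounded in $H^1_0(\Om)$. The Brezis--Kato argument of Lemma \ref{l:good} bounds $\hat u$ uniformly in $\Om'/R$. With \eqref{eq:good1} we get
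\begin{equation}\label{eq:point}
u\le C\sum_i(1+|x-y_i|)^{2-N}\quad\text{in }\Om_R .
\end{equation}
So $-\De\hat u$ tends to the sum of the point masses $M$ at the $\xi_i$, and $\hat u\to M\sum_iG(\cdot,\xi_i)$. By Schauder estimates, the convergence holds in $C^2$ away from the $\xi_i$, and $\hat u$ is bounded in $C^{2,1/2}$ up to $\pa\Om$. Finally, multiplying the equation by $\na u$ gives
\[
\int_{\pa B_{sR}(y_i)}\Big(\pa_nu\,\na u-\frac12|\na u|^2n+F(u)n\Big)=0 .
\]
Rescale, and let $R\to\infty$ and then $s\to0$. We find that the regular part of $\sum_jG(\cdot,\xi_j)$ has zero gradient at $\xi_i$, which is \eqref{eq:balance}.

\subsection{The case $W\ne0$}

Here $\mu>0$, and we must show that $k=0$. The identity \eqref{eq:Poh} is too coarse for this, so we first subtract the field of the central spike. Constants may now depend on $W$.

Let $A$ be as in Lemma \ref{l:radial}, and fix $0<\eta<A/2$ and $0<\beta<\nu'(p-1)-2$. For $\la$ large, the function
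\[
\bar w=(A+\eta)\big(|x|^{-\nu'}-|x|^{-\nu'-\beta}\big)
\]
satisfies $L\bar w\ge\bar w^p$ for $|x|\ge\la$, and $(A-\eta)\la^{-\nu'}<u<\bar w$ on $\pa B_\la$ for large $R$. We fix such a $\la>r_0+\rho_1$, large enough for the smallness conditions used below, and put $\cA=\Om_R\setminus\overline B_\la$.

Since $\bar w$ is small and $u\le1-\de_0$ in $\cA$, we have $f(t)\le f(u)$ for $0\le t\le\min\{u,\bar w\}$. Monotone iteration therefore gives a solution of
\[
Lu_*=f(u_*)\ \text{ in }\cA,\qquad u_*=u\ \text{ on }\pa\cA,\qquad0<u_*\le\min\{u,\bar w\}\ \text{ in }\cA.
\]
If $B_\rho\subset\Om$, comparison gives
\begin{equation}\label{eq:barrier}
(A-\eta)\big(|x|^{-\nu'}-(\rho R)^{\nu-\nu'}|x|^{-\nu}\big)\le u_*\le(A+\eta)|x|^{-\nu'}\quad\text{in }\cA .
\end{equation}
By Hopf's lemma after rescaling, $|\na u_*|\ge cR^{-\nu'-1}$ on $\pa\Om_R$.

The function $z=u-u_*\ge0$ solves $Lz=f(u)-f(u_*)\ge0$ and vanishes on $\pa\cA$. By \eqref{eq:conv} and \eqref{eq:slope}, the positive part of $(f(u)-f(u_*))/z$ is small in $L^{N/2}(\Om''\cap\cA)$. So \eqref{eq:cut} gives
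\begin{equation}\label{eq:z}
\|\zeta z\|^2\le CS .
\end{equation}
In particular $u_*\to W$ in $C^1_{loc}$, up to $\pa B_\la$.

Suppose that $k\ge1$. Then $z/\sqrt S$ converges in $C^1_{loc}$, up to $\pa B_\la$, to a finite energy solution of $(L-f'(W))w=0$ outside $B_\la$ with zero boundary values. The limit vanishes, since $f'(W)$ is small in $L^{N/2}$ there. Thus
\begin{equation}\label{eq:inner}
\int_{\pa B_\la}|\na z|^2=o(S).
\end{equation}

Let $\cD=x\cdot\na+\frac{N-2}2$. Differentiating the equation gives
\[
(L-f'(u_*))\cD u_*=g'(u_*)\le0 .
\]
The operator on the left is coercive in $\cA$. Moreover $\cD u_*\le-c|x|^{-\nu'}$ on $\pa\cA$: on $\pa B_\la$ by Lemma \ref{l:radial} and $\nu'>\frac{N-2}2$, and on $\pa\Om_R$ by the Hopf bound. Hence $\cD u_*\le0$, then $L\cD u_*\le0$, and by comparison
\begin{equation}\label{eq:attract}
\cD u_*\le-c|x|^{-\nu'}\quad\text{in }\cA .
\end{equation}

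For a function $h$, write $[h]=h(u)-h(u_*)-h'(u_*)z$. We have $\na[F]=(f(u)-f(u_*))\na z+[f]\na u_*$ and
\[
[g]=N[F]-\tfrac{N-2}2\big((f(u)-f(u_*))z+[f]u_*\big).
\]
Multiplying the equation for $z$ by $\cD z$ therefore gives
\begin{equation}\label{eq:relPoh}
\frac12\int_{\pa\cA}(x\cdot n)|\na z|^2-\int_\cA[f]\,\cD u_*=\int_\cA[g].
\end{equation}
By convexity, $[f]\ge0$ where $u\le\de$. Since $u_*$ is small, $[f]\ge c$ where $u\ge\de/2$, and in particular on the balls $B_c(y_i)$. So by \eqref{eq:attract}, the second term on the left of \eqref{eq:relPoh} is at least $cR^{-\nu'}$.

By concavity, $[g]\le0$ in $\cA\cap\Om'$. In $B^i$, \eqref{eq:good1} and Harnack's inequality for $u_*$ give $u_*\le Cr_i^{2-N}$. Thus
\[
\int_{B^i}\big|[g]-g(u)\big|\le C\int_{B^i}u_*^pu\le Cr_i^{2-p(N-2)}=o(r_i^{2-N})
\]
uniformly in $i$, because $\min r_i\to\infty$. Now use \eqref{eq:inner}, \eqref{eq:relPoh} and \eqref{eq:sum} with $w=z$. We obtain
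\[
cR^{-\nu'}\le-cS+o(S)+CR^{2-N},
\]
which is impossible since $\nu'<N-2$.

So $k=0$, and $u=u_*$ in $\cA$ by \eqref{eq:z}. Dominated convergence gives $\|u\|^2=\int uf(u)\to\|W\|^2$, so $u\to W$ in $D^{1,2}$. The functions $R^{\nu'}u(R\,\cdot)$ converge in $C^1_{loc}(\overline\Om\setminus\{0\})$ to a solution of $Lw=0$ vanishing on $\pa\Om$. Since \eqref{eq:barrier} holds for every $\eta$, we have $w=A|x|^{-\nu'}+O(|x|^{-\nu})$. Thus $w=AG_0$, and we are in alternative (a).

\subsection{Conclusion}

In both cases $\int(|\na u|^2+u^{q+1})$ is bounded along a subsequence. As the sequence was arbitrary, the bound holds uniformly for small solutions. The infimum of $\frac12\|u\|^2-\int F(|u|)$ on $H^1_0(\Om_R)\cap L^{q+1}(\Om_R)$ is attained and is at most $-cR^N$. So a positive minimizer is a large solution, and Lemma \ref{l:large} gives the assertions about $\bar u_R$. \qed

\section{Proofs of Theorems \ref{t:two} and \ref{t:ground}}\label{s:count}

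\subsection{The Morse index}

Grossi and Takahashi \cite{GT} proved that, in a smooth bounded convex domain, the system \eqref{eq:balance} has no solution consisting of $k\ge2$ distinct points. So if $\mu=0$ and $\Om$ is convex, then $k=1$ and $\xi=\xi_1$ is a critical point of $\cR$. By Lemma \ref{l:Robin}, it is the unique critical point, and $D^2\cR(\xi)>0$.

\begin{lemma}\label{l:index}
Consider a sequence of small solutions which is of type {\rm(a)}, or of type {\rm(b)} with $\mu=0$ and $\Om$ convex. For large $R$, these solutions are nondegenerate and have Morse index one.
\end{lemma}

\begin{proof}
Let $\cB(\varphi)=\|\varphi\|^2-\int f'(u)\varphi^2$ on $H^1_0(\Om_R)$. After a translation by $y_1$ if $\mu=0$, we have $u\to W$, a radial ground state. By \eqref{eq:point} or \eqref{eq:barrier}, $f'(u)_+\to f'(W)_+$ in $L^{N/2}$. Proposition \ref{p:nondeg} shows that $\cB$ takes negative values. So it suffices to find a subspace of codimension at most one on which $\cB$ is positive.

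Let $X_R=X\cap H^1_0(\Om_R)$, with $X$ translated if $\mu=0$. We claim that $\cB\ge c\|\cdot\|^2$ on $X_R$. Otherwise there are $\varphi_R\in X_R$ with $\|\varphi_R\|=1$ and $\cB(\varphi_R)\le o(1)$. By Fatou's lemma, their weak limit $\varphi\in X$ satisfies $\cB_W(\varphi)\le0$, so $\varphi=0$. But then $\cB(\varphi_R)\ge1-o(1)$. This proves the claim, and the lemma for $\mu>0$.

Let $\mu=0$. For $a\in\Rn$, let $h_a$ be the harmonic function in $\Om_R$ equal to $a\cdot\na u$ on the boundary, and put $z_a=a\cdot\na u-h_a$. Then $(-\De-f'(u))z_a=f'(u)h_a$. By the convergence proved after \eqref{eq:point},
\[
R^{N-1}h_a(Rx)\to-M\,a\cdot(\na_x+\na_y)H(x,\xi)\quad\text{in }C^1(\overline\Om).
\]
To identify the limit, note that it is harmonic and equals $Ma\cdot\na_xG(x,\xi)$ on $\pa\Om$. By \eqref{eq:point}, $|f'(u)|\le C(1+|x-y_1|)^{-4}$. Integrating this bound over $\Om_R$ gives
\[
\int|f'(u)|h_a^2=o(R^{-N})|a|^2,\qquad\|f'(u)h_a\|_{L^{2N/(N+2)}}=o(R^{-N/2})|a| .
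\]
Consequently
\[
\cB(z_a)=-\int f(u)\,a\cdot\na h_a-\int f'(u)h_a^2=R^{-N}\Big(\frac{M^2}2D^2\cR(\xi)[a,a]+o(1)|a|^2\Big).
\]
For $\varphi\in X_R$ we obtain
\[
\cB(\varphi+z_a)\ge c\|\varphi\|^2-o(R^{-N/2})|a|\,\|\varphi\|+cR^{-N}|a|^2,
\]
which is positive unless $\varphi=0$ and $a=0$. So the sum of $X_R$ and $\{z_a\}$ is direct and has codimension at most one, and $\cB$ is positive on it.
\end{proof}

\subsection{Counting the solutions}

\begin{proof}[{\bf Proof of Theorem \ref{t:two}}]
Under (i) or (ii), Theorem \ref{t:class} and Lemma \ref{l:index} show that, for large $R$, every small solution is nondegenerate and has Morse index one. We count them by the Leray--Schauder degree.

Extend $f$ by $f(t)=t_+^p-|t|^{q-1}t$, and let $K=1+\sup f'$. For $w\in L^2(\Om_R)$, let $Tw\in H^1_0\cap L^{q+1}$ be the unique solution $u$ of
\[
Lu+Ku-f(u)=Kw,
\]
obtained by minimizing a strictly convex functional. The map $T$ is Lipschitz from $L^2$ to $H^1_0$, so it is compact on $L^2$. Its fixed points are $0$ and the solutions of \eqref{eq:R}. Testing with $Tw$ gives $\int|Tw|^{q+1}\le C_R+C\|w\|_{L^2}\|Tw\|_{L^2}$. Hence $\|Tw\|_{L^2}=o(\|w\|_{L^2})$ at infinity, and $\mathrm{Id}-T$ has degree $1$ on large balls.

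At a fixed point $u$, the map $T$ has the Fr\'echet derivative $T'=K(L+K-f'(u))^{-1}$. To see this, let $h_j\to0$ in $L^2$ with $h_j/\|h_j\|_{L^2}\rightharpoonup h$. The quotients $w_j=(T(u+h_j)-u)/\|h_j\|_{L^2}$ solve
\[
(L+V_j)w_j=Kh_j/\|h_j\|_{L^2},
\]
where $V_j\ge1$ is bounded in $L^{(q+1)/(q-1)}$ and $V_j\to K-f'(u)$ almost everywhere. So $\|w_j\|^2+\int V_jw_j^2$ is bounded, and $V_jw_j$ is uniformly integrable. Passing to the limit, and recalling that $|f'(u)|\le C(1+|x|^{-2})$, we get $w_j\to T'h$ in $L^2$. Since $T'$ is compact, this proves differentiability.

The number of eigenvalues of $T'$ above $1$ is the Morse index of $u$. All fixed points are nondegenerate, so there are finitely many. The fixed points $0$ and $\bar u_R$ have local degree $1$, and each small solution has local degree $-1$. As the total is $1$, there is exactly one small solution.

The asymptotic formulas follow from Theorem \ref{t:class} by undoing the scaling. The whole family converges because $\xi$ and $U_\mu$ are unique; the uniqueness of $U_\mu$ for $\mu>0$ is proved next, using only the count just obtained.
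\end{proof}

\subsection{Uniqueness of the ground state}

\begin{proof}[{\bf Proof of Theorem \ref{t:ground}}]
Let $\Om=B_1$, and apply the degree argument in the space of radial functions. Alternative (b) cannot occur for radial solutions, since the $\xi_i$ are nonzero. So for every $N\ge3$ and large $R$ there is exactly one small radial solution in $B_R$. Its limit is a radial ground state. In view of Proposition \ref{p:nondeg}, it remains to show that each radial ground state $W$ is the limit of small radial solutions in $B_R$, defined for all large $R$.

Fix $s$ so small that the first Dirichlet eigenvalue of $L$ in $B_s$ exceeds $\sup f'$. For $t$ near $t_1=W(s)$, strict convexity gives a unique solution $u_t\in H^1\cap L^{q+1}$ of $Lu_t=f(u_t)$ in $B_s$ with boundary value $t$. It is positive and radial, and $u_{t_1}=W$. Continue it by the ordinary differential equation. As in the preceding proof, $(u_t-W)/(t-t_1)$ converges to the radial solution $Z\in H^1_{loc}$ of $\cL Z=0$ with $Z(s)=1$. The convergence holds in $C^1_{loc}(0,\infty)$.

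The radial equation $\cL w=0$ has a solution $Z_\infty\sim r^{-\nu'}$ at infinity. By Proposition \ref{p:nondeg}, $Z$ is not a multiple of it, so $Z\sim c_0r^{-\nu}$ with $c_0\ne0$. Choose $\la$ large so that $W<\de$ and $Z_\infty>0$ on $[\la,\infty)$, and $|Z|/Z_\infty$ is positive with positive derivative at $\la$. For $t$ close to $t_1$ on one side, $w=W-u_t$ then satisfies $w>0$ and $(w/Z_\infty)'>0$ at $\la$.

As long as $0<u_t<W$, the convexity of $f$ gives $\cL w\le0$. Thus $r^{N-1}Z_\infty^2(w/Z_\infty)'$ is nondecreasing. If $u_t$ stayed positive, we would get $w/Z_\infty\to\infty$, contrary to $w\le W\le CZ_\infty$. So $u_t$ has a first zero $R(t)$. This zero is simple, so $R(t)$ is continuous, and $R(t)\to\infty$ as $t\to t_1$. Hence $R(t)$ takes all large values. The solutions $u_t$ converge to $W$, and they are small because $u_t\le W$ for $r\ge\la$.

Two different radial ground states would therefore give two small radial solutions in a large ball, which is impossible.
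\end{proof}

\appendix
\section{The Robin function of a convex domain}

Strict convexity of $\cR$ is due to Cardaliaguet and Tahraoui \cite{CT}. The positivity of its Hessian is also known: see \cite{LW}, where it is credited to Li, Liu and Ma. We give a short proof for completeness.

\begin{lemma}\label{l:Robin}
If $\Om$ is bounded and convex, then $D^2\cR>0$ in $\Om$, and $\cR$ has exactly one critical point.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the range of a Brownian bridge from $0$ to $0$ of duration $1$, with generator $\De$. Let $h_{\mathcal K}$ and $h_\Om$ be the support functions. The bridge representation of the Dirichlet heat kernel gives
\[
\cR(x)=\int_0^\infty(4\pi t)^{-N/2}\,\mathbb P\big(x+\sqrt t\,\mathcal K\not\subset\Om\big)\,dt
=c_N\,\mathbb E\max_{|e|=1}\Big(\frac{h_{\mathcal K}(e)}{h_\Om(e)-x\cdot e}\Big)^{N-2}.
\]
Fix $x$ and a measurable maximizer $e_*$. Freezing $e=e_*$ gives a smooth function of $x$ which touches $\cR$ from below. Hence
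\[
D^2\cR(x)[a,a]\ge c\,\mathbb E\big[h_{\mathcal K}(e_*)^{N-2}(a\cdot e_*)^2\big].
\]
For $a\ne0$, with positive probability $\mathcal K$ is so close to the segment $[0,a]$ that $h_{\mathcal K}(e_*)>0$ and $a\cdot e_*>0$. So the right side is positive. Finally, comparison with supporting half-spaces shows that $\cR\to\infty$ at $\pa\Om$.
\end{proof}

\end{document}
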